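# A short proof of strong transience for one-dimensional random walk in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson proved that a transient random walk in an i.i.d. environment on $\mathbb Z$, with integrable log-odds, is strongly transient under the quenched law, and that it is strongly transient under the averaged law exactly when it is ballistic. We give a one-page, self-contained proof, in which the main estimate is a telescoping sum. We also prove Peterson's conjecture that the same criterion holds for excursions in the direction of transience.

## 1. Introduction

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. random variables in $[0,1]$, with law $P$ and expectation $E$, and put $\rho_x=(1-\omega_x)/\omega_x$. Under the *quenched* law $P_\omega^z$, the Markov chain $(X_n)$ starts at $z$. From $x$ it steps to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise. Write $P_\omega=P^0_\omega$, and let $\mathbb P=E[P_\omega(\cdot)]$ be the *averaged* law. The corresponding expectations are $E_\omega$ and $\mathbb E$. Let
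$$
T_x=\inf\{n\ge0:X_n=x\},\qquad R=\inf\{n\ge1:X_n=X_0\}.
$$
A transient walk is *strongly transient* if $R$ has finite mean conditionally on $R<\infty$. Kosygina and Zerner [2, Problem 1.6] asked when this holds in the present model. The answer is the main theorem of [5].

**Theorem 1 (Peterson).** *Assume $E[\log\rho_0]\in(-\infty,0)$. Then:*

*(i) $E_\omega[R\mid R<\infty]<\infty$ for $P$-almost every $\omega$;*

*(ii) $\mathbb E[R\mid R<\infty]<\infty$ if and only if $E[\rho_0]<1$.*

Under this assumption, Solomon's theorem [6] says that, $\mathbb P$-almost surely, $X_n\to+\infty$ and $X_n/n\to v$. Here $v=(1-E[\rho_0])/(1+E[\rho_0])$ if $E[\rho_0]<1$, and $v=0$ otherwise. So the condition in (ii) is that the speed is positive.

### The previous proof

The only earlier proof I know is Peterson's. It conditions the walk to return by a Doob transform, computes the transformed environment, and applies a known hitting-time formula to obtain a random series. The hard part is to show that this series has finite mean when $E[\rho_0]<1$.

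For this, Peterson shifts each term and splits the series at a stopping time for the partial sums of $\log\rho_x$. One piece is handled by the strong Markov property. The other needs a separate first-passage estimate [5, Proposition 2.3], proved by exponential moment bounds and an induction over levels.

### What is new

**A shorter proof of Theorem 1 (Section 2).** We keep Peterson's idea of shifting each term, and observe that the shifted series is dominated by a telescoping series in each fixed environment. This removes the stopping time, the splitting and the first-passage estimate. We also obtain the series directly by reversing paths, so neither the Doob transform nor the hitting-time formulas are needed.

The proof uses only the strong law of large numbers, the Markov property and gambler's ruin. It also gives explicit bounds. With $M=\sum_{n\ge0}(E[\rho_0])^n\in[1,\infty]$,
$$
2E[1-\omega_0]\,M\ \le\ \mathbb E[R;\,R<\infty]\ \le\ 2M. \tag{1}
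$$

**A proof of Peterson's conjecture (Section 3).** The following statement is [5, Conjecture 1.5]. Peterson proved it except when $E[\rho_0]=1$ and $E[\rho_0\log\rho_0]=\infty$, using Cramér-type tail asymptotics [5, Theorem 1.4]. Our argument covers all cases at once and needs no tail asymptotics. I know of no earlier proof of the remaining case.

**Theorem 2.** *Assume $E[\log\rho_0]\in(-\infty,0)$. Then $\mathbb E[R\mid X_1=1,\ R<\infty]<\infty$ if and only if $E[\rho_0]<1$.*

Section 4 adds a pathwise explanation of why positive speed forces strong transience. Neither Section 3 nor Section 4 is needed for Theorem 1.

The tools are classical. For resistances and path reversal see [3, Chapter 2]. The telescoping inequality is the one used in the Abel–Dini theorem on series [1, §39].

## 2. Proof of Theorem 1

Since $\log\rho_0$ is integrable, almost surely $0<\omega_x<1$ for all $x$. Hence $\{R<\infty\}$ has positive probability under both laws, and it suffices to study the expectations of $R\,\mathbf 1_{\{R<\infty\}}$.

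Define the resistance $r_x$ of the edge $\{x,x+1\}$, and its tail sums, by
$$
r_0=1,\qquad r_x=\rho_x\,r_{x-1},\qquad t_x=\sum_{y\ge x}r_y\qquad(x\in\mathbb Z).
$$
Thus $r_n=\rho_1\cdots\rho_n$ and $1/r_{-n}=\rho_0\rho_{-1}\cdots\rho_{1-n}$ for $n\ge1$, and $E[t_0]=M$. Put $c=-E[\log\rho_0]>0$. By the strong law of large numbers, almost surely,
$$
r_x=e^{-cx+o(|x|)}\quad(|x|\to\infty),\qquad\text{and hence}\qquad t_x=e^{-cx+o(x)}\quad(x\to+\infty). \tag{2}
$$
In particular, every $t_x$ is finite, $t_x\to0$ as $x\to+\infty$, and $t_x\to\infty$ as $x\to-\infty$.

### Step 1. The mean return time

Let $h_x=P^x_\omega(T_0<\infty)$. Since $\omega_xr_x=(1-\omega_x)r_{x-1}$, the function $x\mapsto t_x$ is harmonic for the walk. For $x$ between $0$ and $b$, gambler's ruin therefore gives $P_\omega^x(T_0<T_b)=(t_x-t_b)/(t_0-t_b)$. Letting $b\to\pm\infty$, we get
$$
h_x=t_x/t_0\quad(x\ge0),\qquad h_x=1\quad(x\le0).
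$$

The weights $\pi_x=1/(\omega_xr_x)$ are reversible, because $\pi_x\omega_x=1/r_x=\pi_{x+1}(1-\omega_{x+1})$. Reversing paths gives, for all $x\in\mathbb Z$ and $n\ge0$,
$$
\pi_0\,P_\omega(X_n=x,\ R>n)=\pi_x\,P^x_\omega(T_0=n).
$$
Let $N_x$ be the number of steps from $x$ to $x+1$ up to time $R$. By the Markov property,
$$
E_\omega[N_x;\,R<\infty]
=\sum_{n\ge0}P_\omega(X_n=x,\ R>n)\,\omega_xh_{x+1}
=\frac{\pi_x}{\pi_0}\,h_x\,\omega_xh_{x+1}
=\omega_0\,\frac{h_xh_{x+1}}{r_x}.
$$
Half the steps of a closed path go to the right, so $R=2\sum_xN_x$ on $\{R<\infty\}$. Summing separately over $x<0$ and $x\ge0$ gives
$$
E_\omega[R;\,R<\infty]=2\omega_0(A+B),\qquad
A=\sum_{n\ge1}\frac1{r_{-n}},\qquad
B=\sum_{n\ge0}\frac{t_nt_{n+1}}{r_n\,t_0^2}. \tag{3}
$$

### Step 2. The quenched statement

By (2), the $n$th terms of $A$ and of $B$ are both $e^{-cn+o(n)}$. So both series converge almost surely, which proves (i).

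### Step 3. The averaged statement

We have $\omega_0A=(1-\omega_0)(1+\rho_{-1}+\rho_{-1}\rho_{-2}+\cdots)$, and $B$ depends only on $(\omega_x)_{x\ge1}$. Averaging (3) and using independence,
$$
\mathbb E[R;\,R<\infty]=2E[1-\omega_0]\,M+2E[\omega_0]\,E[B]. \tag{4}
$$

Replacing $(\omega_x)_x$ by $(\omega_{x-n})_x$ preserves $P$. It turns $r_x$ into $r_{x-n}/r_{-n}$ and $t_x$ into $t_{x-n}/r_{-n}$. So the $n$th term of $B$ has the same law as $t_0t_1r_{-n}/t_{-n}^2$. Since $r_{-n}=t_{-n}-t_{1-n}$ and $t_{-n}\ge t_{1-n}$,
$$
E[B]=E\Big[t_0t_1\sum_{n\ge0}\frac{t_{-n}-t_{1-n}}{t_{-n}^2}\Big]
\le E\Big[t_0t_1\sum_{n\ge0}\Big(\frac1{t_{1-n}}-\frac1{t_{-n}}\Big)\Big]
=E[t_0]=M. \tag{5}
$$
All terms are nonnegative, so sums and expectations may be interchanged. Together, (4) and (5) give (1). Since $M<\infty$ exactly when $E[\rho_0]<1$, this proves (ii). ∎

**Remark.** The inequality $E[B]\le E[t_0]$ uses only shift invariance, and (2) also follows from the ergodic theorem. Shift invariance also gives $E[A]=E[t_1]$. So for any stationary ergodic environment with $E[\log\rho_0]\in(-\infty,0)$, statement (i) holds and $\mathbb E[R;\,R<\infty]\le4E[t_0]$.

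## 3. Proof of Theorem 2

We need one classical fact from renewal theory, the tightness of overshoots. We include its proof.

**Lemma 3.** *Let $S_n=\xi_1+\dots+\xi_n$, with $S_0=0$, where the $\xi_i$ are i.i.d. and integrable with positive mean. There is $b<\infty$ such that, for every $a\ge0$, the walk $(S_n)$ visits $[a,a+b]$ with probability at least $3/4$.*

*Proof.* Since $S_n\to\infty$, we can choose $m\ge1$ with $P(S_k>1\text{ for all }k\ge m)\ge1/2$. Let $I$ be an interval of length $1$, and consider the events
$$
\{S_n\in I,\ \ S_{n+k}-S_n>1\text{ for all }k\ge m\},\qquad n\ge0.
$$
Two of them whose indices differ by at least $m$ are disjoint, so at most $m$ of them occur. The $n$th has probability at least $P(S_n\in I)/2$. Hence $\sum_nP(S_n\in I)\le2m$.

If the walk misses $[a,a+b]$, it jumps over this interval. That has probability at most
$$
\sum_{j\ge0}\sum_{n\ge0}P\big(S_n\in[a-j-1,\,a-j]\big)\,P(\xi_1>b+j)\ \le\ 2m\sum_{j\ge0}P(\xi_1>b+j).
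$$
The right side does not depend on $a$. It tends to $0$ as $b\to\infty$, because $\xi_1$ is integrable. ∎

*Proof of Theorem 2.* The event $\{X_1=1,\ R<\infty\}$ has positive probability, and it accounts for exactly the terms $x\ge0$ in Step 1. Thus
$$
\mathbb E[R;\,X_1=1,\ R<\infty]=2E[\omega_0]\,E[B].
$$
In view of (5), it remains to show that $M=\infty$ implies $E[B]=\infty$.

Let $W$ have the law of $t_1$ and be independent of $\omega$. For $n\ge0$, the variable
$$
t_{n+1}/r_n=\rho_{n+1}+\rho_{n+1}\rho_{n+2}+\cdots
$$
has the law of $W$ and is independent of $r_0,\dots,r_n$. Using $t_n\ge t_{n+1}$ and $t_0=r_0+\dots+r_n+t_{n+1}$, we obtain
$$
E[B]\ \ge\ \sum_{n\ge0}E\Big[\frac{r_nW^2}{(r_0+\dots+r_n+r_nW)^2}\Big]
\ \ge\ E\Big[W\sum_{n\ge0}\frac{r_nW}{(t_0+r_nW)^2}\Big]. \tag{6}
$$

Take $b$ from Lemma 3 for $S_n=-\log r_n$, and choose $K$ with $P(t_0\le K)\ge3/4$. Fix $w\ge1$ and apply the lemma with $a=\log w$. With probability at least $1/2$, we have both $t_0\le K$ and $e^{-b}\le r_nw\le1$ for some $n$. Conditioning on $W$ in (6) therefore gives
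$$
E[B]\ \ge\ \frac{e^{-b}}{2(K+1)^2}\,E[W;\,W\ge1].
$$
Since $E[W]=E[t_1]=M-1$, the right side is infinite when $M=\infty$. ∎

## 4. Why positive speed is enough

The harder implication in Theorem 1(ii) also has a proof that uses no formula involving the environment. The idea is to find, within roughly the first $n/v$ steps of the path, $n$ disjoint pieces whose lengths are distributed like that of an excursion. For excursions to the right, they are found by the classical last-exit decomposition (see, for example, [4, §4.6]). By Solomon's theorem, the following proposition applies whenever the environment is i.i.d. and $E[\rho_0]<1$.

**Proposition 4.** *Let $P$ be any shift-invariant law on environments. If $X_n/n\to v$ $\mathbb P$-almost surely for a constant $v>0$, then $\mathbb E[R;\,R<\infty]\le2/v$.*

*Proof.* Let $R^\pm$ equal $R$ on $\{R<\infty,\ X_1=X_0\pm1\}$, and $0$ otherwise. We show that $\mathbb E[R^\pm]\le1/v$.

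For $x\ge1$, let $L_x$ be the last time at which the walk arrives at $x$ from $x-1$. Since $X_n\to+\infty$, we have $T_x\le L_x<\infty$. Let $D_x^-$ be the value of $R^-$ for the path started at time $T_x$. Let $D_x^+$ be the value of $R^+$ for the path started at time $L_x$.

A left excursion from $x$ does not reach $x+1$. After a completed right excursion from $x$, the walk must step from $x$ to $x+1$ again. Hence
$$
D_x^-\le T_{x+1}-T_x,\qquad D^+_x\le L_{x+1}-L_x,\qquad\text{and so}\qquad\sum_{x=1}^nD_x^\pm\le L_{n+1}. \tag{7}
$$

We claim that the law of $D_x^\pm$ under $P_\omega$ is the law of $R^\pm$ under $P^x_\omega$. For $D_x^-$ this is the strong Markov property. For $D_x^+$, put
$$
a_j=P_\omega(X_{j-1}=x-1,\ X_j=x),\qquad q=P^x_\omega(T_{x-1}=\infty).
$$
A right excursion from $x$ avoids $x-1$. So the Markov property at times $j$ and $j+k$ gives, for $j,k\ge1$,
$$
P_\omega(L_x=j)=a_jq,\qquad P_\omega(L_x=j,\ D_x^+=k)=a_j\,P_\omega^x(R^+=k)\,q.
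$$
Since $\sum_ja_jq=1$, summing over $j$ proves the claim.

By shift invariance, each $D_x^\pm$ therefore has the law of $R^\pm$ under $\mathbb P$. Also $L_n/n\to1/v$ almost surely, because $X_{L_n}=n$ and $L_n\ge n$. For any $K<\infty$, (7) and bounded convergence give
$$
\mathbb E[R^\pm\wedge K]
=\mathbb E\Big[\frac1n\sum_{x=1}^n(D_x^\pm\wedge K)\Big]
\le\mathbb E\Big[\frac{L_{n+1}}n\wedge K\Big]
\ \xrightarrow[n\to\infty]{}\ \frac1v\wedge K.
$$
Letting $K\to\infty$ completes the proof. ∎

## References

[1] K. Knopp, *Theory and Application of Infinite Series*, 2nd English ed., Blackie, 1951.

[2] E. Kosygina and M. P. W. Zerner, Excursions of excited random walks on integers, *Electron. J. Probab.* **19** (2014), 1–25. doi:10.1214/EJP.v19-2940.

[3] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[4] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

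[5] J. Peterson, Strong transience of one-dimensional random walk in a random environment, *Electron. Commun. Probab.* **20** (2015), 1–10. doi:10.1214/ECP.v20-4352. Statement numbers refer to arXiv:1506.03048.

[6] F. Solomon, Random walks in a random environment, *Ann. Probab.* **3** (1975), 1–31.
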